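\documentclass[a4paper,11pt]{article}

\usepackage[authoryear]{natbib}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Freeze-Tag is Strongly NP-hard on Two Parallel Lines\\ with $L_p$ Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In the Freeze-Tag Problem (FTP), one active robot must wake a set of frozen robots as quickly as possible, and every robot that is woken joins the effort.
  Pedrosa and de Oliveira Silva showed that planar FTP is strongly NP-hard under the $L_p$ distance for each fixed rational $p\ge1$ and for $p=\infty$, and strongly NP-complete for $p\in\{1,\infty\}$.
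  We give a short proof of their theorem by a different reduction.
  It starts from 3-Partition, uses one construction for all $p$, and is verified by one counting argument.
  All robots in the hard instances lie on two parallel lines.
\end{abstract}

\section{Introduction}

The Freeze-Tag Problem (FTP) of \citet{Arkin02} concerns a swarm in which only one robot is initially active.
An active robot wakes a frozen one by traveling to it, after which both can go on to wake others.
The goal is to minimize the time of the last activation.

\citet{Arkin06} proved that FTP is NP-hard on weighted stars and gave a PTAS for $L_p$ distances in fixed dimension.
They also conjectured NP-hardness in the plane for $L_1$ and $L_2$.
The Euclidean case was settled by \citet{Yu17}.
In three dimensions, hardness was shown for $L_2$ by \citet{Johnson17}, for $p>1$ by \citet{Erik17}, and for $L_1$ by \citet{Pedrosa23}.
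A recent account of bounds, exact algorithms, and variants appears in \citet{Return26}.

The closest work to ours is that of \citet{Pedrosa25}, who completed the proof of the conjecture and obtained strong NP-hardness in the plane for all rational $p\ge1$ and for $p=\infty$.
They reduce from Numerical 3-Dimensional Matching (N3DM) with distinct integers and encode the sum of a triple as the length of a route through three families of robots.
Most of their proof is devoted to forcing every feasible schedule to consist of such routes.
This takes a backbone lemma, separation estimates at several scales, and a normal form, with one construction for $p=1$ and another for $1<p<\infty$.

\paragraph{Our contribution}

We prove the same theorem by encoding an integer as the \emph{number of robots} that can be woken in the time that remains.
A robot that reaches a row of evenly spaced frozen robots with time left for $a$ steps can wake $2a+1$ of them and no more: the one it reaches, and $a$ on each side.
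Given integers $a_1,\ldots,a_{3m}$, we arrange for the $i$th robot to reach a distant row with time left for $a_i$ steps.
The row consists of $m$ equal blocks, and waking all of it amounts to solving 3-Partition.
The bound $2a+1$ holds however the robots in the row cooperate, so no normal form is needed.
Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[ht]
  \centering
  \small
  \begin{tabular}{lll}
    \toprule
                      & \citet{Pedrosa25}           & This paper  \\
    \midrule
    Source problem    & N3DM with distinct integers & 3-Partition \\
    Constructions     & two                         & one         \\
    Auxiliary lengths & six per construction        & two         \\
    Lemmas            & eleven                      & two         \\
    \bottomrule
  \end{tabular}
  \caption{The two proofs of strong NP-hardness for planar $L_p$ distances.}
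  \label{tab:comparison}
\end{table}

Several ingredients are borrowed.
Expressing 3-Partition as a tiling of paths by pieces of odd size is the idea behind the hardness of graph burning, due to \citet{BJR15}; see also \citet{Bessy17}, and \citet{Keil22} for burning planar point sets.
From \citet{Pedrosa25} we keep the release of robots at prescribed times along a segment that ends at an extra robot $Z$, the use of long and nearly axis-parallel trips, and the standard change of coordinates between $L_1$ and $L_\infty$.
What we add is the observation that FTP on two lines already expresses the tiling problem.

\section{Preliminaries}

An instance of FTP is a finite multiset of points, the \emph{robots}, in a space with metric $\dist$.
One robot is the \emph{source}, and all robots travel at unit speed once active.
We use the same letter for a robot and its initial position, and we write $d_p(P,Q)=\|P-Q\|_p$ for points of $\R^2$.

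As usual, a schedule is described by a \emph{wake-up tree}.
This is a tree on the robots, rooted at the source and directed away from it, in which the root has at most one child and every other vertex has at most two.
An edge $PQ$ has length $\dist(P,Q)$.
The \emph{activation time} $t(P)$ is the length of the path from the root to $P$, and the \emph{makespan} is the largest activation time.
The decision problem asks for a wake-up tree whose makespan is at most a given \emph{deadline}.
By the triangle inequality,
\begin{equation}
  \label{eq:descendant}
  t(Q)\ge t(P)+\dist(P,Q)\qquad\text{whenever $Q$ is a descendant of $P$.}
\end{equation}

To \emph{execute} a tree, the source takes the edge leaving the root.
At every other vertex, the outgoing edges are shared out between the arriving robot and the newly active one, at most one each, and a robot that receives no edge stops.
We are free to choose who takes which edge.
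In particular, we can have the source itself travel the path from the root to any one chosen vertex.

\section{Planar \texorpdfstring{$L_p$}{Lp} distances}

\begin{theorem}
  \label{thm:main}
  Fix $p\in[1,\infty]$.
  Then FTP in $(\R^2,d_p)$ is strongly NP-hard, even when the coordinates and the deadline are integers and the robots lie on two parallel lines.
  If $p\in\{1,\infty\}$, the decision problem with integer coordinates is strongly NP-complete.
\end{theorem}

The reduction never evaluates a distance, so $p$ need not be rational.

\subsection{Source problem: 3-Partition}

An instance of \emph{3-Partition} consists of an integer $q$ and positive integers $a_1,\ldots,a_{3m}<q$ with
\[
  a_1+\cdots+a_{3m}=mq.
\]
It is a yes-instance if the indices can be split into $m$ triples $I$, each with $\sum_{i\in I}a_i=q$.
The problem is strongly NP-complete, that is, NP-complete with all numbers written in unary \citep[Problem SP15]{GJ79}.
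This is the only external result used in the proof of Theorem~\ref{thm:main}.

\subsection{Construction on two lines}

Put $W=8mq$, let $D\ge W$ be an integer to be chosen later, and set the deadline to
\[
  L=D+2q+1.
\]
The \emph{lower} robots are the source $O=(0,0)$, the robot $Z=(2q+2,0)$, and
\[
  A_i=(2q-2a_i,\,0),\qquad i=1,\ldots,3m.
\]
The \emph{upper} robots form $m$ \emph{blocks} of $2q+3$ robots each.
For $j=0,\ldots,m-1$, block $j$ consists of the points
\[
  (8qj+2k,\,D),\qquad k=0,\ldots,2q+2.
\]
See Figure~\ref{fig:geometry}.
All $x$-coordinates lie in $[0,W]$.
Consecutive robots of a block are $2$ apart, and robots of different blocks are at least $4q-4\ge2q$ apart.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[x=0.3cm,y=1cm,>=stealth]
    \draw[gray!50] (-1,0) -- (39,0) node[right,black] {\small $y=0$};
    \draw[gray!50] (-1,2.4) -- (39,2.4) node[right,black] {\small $y=D$};
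    \foreach \k in {0,...,14} \fill (\k,2.4) circle (1.6pt);
    \foreach \k in {24,...,38} \fill (\k,2.4) circle (1.6pt);
    \foreach \k/\lab in {0/O,3/A_1,6/A_2,9/A_3,13/Z}{
        \fill (\k,0) circle (1.6pt);
        \node[below] at (\k,0) {\small $\lab$};
      }
    \foreach \u/\v in {3/3,6/9,9/13}
      \draw[dashed,->,shorten >=3pt] (\u,0) -- (\v,2.4);
    \draw[<->] (0,2.65) -- node[above] {\scriptsize $2a_1{+}1$} (6,2.65);
    \draw[<->] (7,2.65) -- node[above] {\scriptsize $2a_2{+}1$} (11,2.65);
    \draw[<->] (12,2.65) -- node[above] {\scriptsize $2a_3{+}1$} (14,2.65);
    \node[above] at (31,2.65) {\scriptsize $2q+3$ robots};
  \end{tikzpicture}
  \caption{Two blocks, the first of which is woken by a triple with $a_1+a_2+a_3=q$. Distances are distorted.}
  \label{fig:geometry}
\end{figure}

\subsection{Correctness}

In this subsection, $\dist$ is any metric such that, for all robots $P=(x,y)$ and $Q=(x',y')$,
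\begin{equation}
  \label{eq:metric}
  \dist(P,Q)=|x-x'|\ \text{ if }y=y',
  \qquad
  D\le\dist(P,Q)\le D+1\ \text{ if }y\ne y'.
\end{equation}

\begin{lemma}
  \label{lem:yes}
  If the 3-Partition instance is a yes-instance, then some wake-up tree has makespan at most $L$.
\end{lemma}

\begin{proof}
  Assign one triple $I$ to each block.
  Since $\sum_{i\in I}(2a_i+1)=2q+3$, the block can be cut into three runs of consecutive robots, one of size $2a_i+1$ for each $i\in I$.

  The source walks to the right, waking each $A_i$ at time $2q-2a_i$ and $Z$ at time $2q+2\le L$.
  Robot $A_i$ goes to the middle robot of its run and wakes it by time $2q-2a_i+D+1=L-2a_i$.
  These two robots then walk in opposite directions and wake the rest of the run in $2a_i$ further time units.
\end{proof}

\begin{lemma}
  \label{lem:no}
  If some wake-up tree has makespan less than $L+1$, then the 3-Partition instance is a yes-instance.
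\end{lemma}

\begin{proof}
  Call an edge between the two lines a \emph{crossing}.
  All activation times are less than $L+1=D+2q+2\le2D$, so no path from the root contains two crossings.
  Hence every crossing goes upward.

  Execute the tree so that the source travels the path to $Z$.
  This path stays on the lower line, and $t(Z)\ge2q+2$ is too late to begin a crossing.
  Thus neither the source nor $Z$ ever crosses.
  All crossings are therefore made by the robots $A_i$, at most one by each.
  If $A_i$ crosses, let $E_i$ be the vertex where it lands, and let $S_i$ consist of $E_i$ and its descendants.
  Otherwise, let $S_i=\emptyset$.
  The path from the root to an upper robot has exactly one crossing, so each upper robot belongs to exactly one $S_i$.

  If $A_i$ crosses, then $t(E_i)\ge t(A_i)+D\ge D+2q-2a_i$.
  By \eqref{eq:descendant}, every member of $S_i$ is then at distance less than $2a_i+2\le2q$ from $E_i$.
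  So, for every $i$, the set $S_i$ is contained in a single block and
  \[
    |S_i|\le2a_i+1.
  \]
  Summed over $i$, both sides equal $m(2q+3)$.
  Hence $|S_i|=2a_i+1$ for all $i$.

  For each block, the set $I$ of indices $i$ with $S_i$ in that block now satisfies
  \[
    2\sum_{i\in I}a_i+|I|=2q+3.
  \]
  Thus $|I|$ is odd, and $|I|\ne1$ because $a_i<q$.
  These $m$ sets partition the $3m$ indices and have at least three elements each, so each has exactly three.
  The last equation then reads $\sum_{i\in I}a_i=q$.
\end{proof}

\subsection{Hardness for every fixed \texorpdfstring{$p$}{p}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Under every $d_p$, robots on the same line are at distance $|x-x'|$, and robots on different lines are at distance between $D$ and $\|(W,D)\|_p$.
  So \eqref{eq:metric} holds as soon as $\|(W,D)\|_p\le D+1$.
  For $p=\infty$, take $D=W$.
  For $1<p<\infty$, take $D=W^{\lceil p/(p-1)\rceil}$, which gives
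  \[
    W^p+D^p\le D^{p-1}+D^p=(D+1)D^{p-1}\le(D+1)^p.
  \]
  In both cases, Lemmas~\ref{lem:yes} and~\ref{lem:no} show that the deadline $L$ can be met exactly for the yes-instances of 3-Partition.

  For $p=1$, apply the linear map $\Phi(x,y)=(x+y,x-y)$ to the instance for $p=\infty$, and use the deadline $2L$.
  Since $|x+y|+|x-y|=2\max\{|x|,|y|\}$, every distance is doubled and the answer is unchanged.
  The robots still have integer coordinates and lie on two parallel lines.

  There are $2mq+6m+2$ robots, and for fixed $p$ all coordinates and the deadline are bounded by a polynomial in $mq$.
  The reduction therefore takes polynomial time when its input and output are written in unary, which proves strong NP-hardness.
  For $p\in\{1,\infty\}$, integer points have integer distances, so the makespan of a given tree can be computed in polynomial time and the problem is in NP.
\end{proof}

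\paragraph{Additional consequences.}

The proof is complete, and the following observations are not needed for it.

Two robots share a position only if two of the $a_i$ are equal.
Since 3-Partition remains strongly NP-complete for pairwise distinct $a_i$ \citep{HWW08}, Theorem~\ref{thm:main} also holds with pairwise distinct positions.

We also recover the NP-completeness of FTP on unweighted grid graphs, in the same way as \citet{Pedrosa25}.
The unit grid on the bounding box of our $L_1$ instance has $O(m^2q^2)$ vertices, and its shortest-path metric is $d_1$.
We make no claim about their further result on ASP-hardness.

\begin{remark}
  The exponent $\lceil p/(p-1)\rceil$ is unbounded as $p$ approaches $1$, as is the corresponding exponent of \citet{Pedrosa25}.
  Here this can be avoided.
  Take $D=W^2$, so that \eqref{eq:metric} holds for every $d_p$ with $2\le p\le\infty$.
  For $1\le p\le2$, consider the norm
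  \[
    N_p(x,y)=2^{-1/p}\,\|\Phi(x,y)\|_p=\left(\frac{|x+y|^p+|x-y|^p}{2}\right)^{1/p}.
  \]
  The power mean inequality gives $\|\cdot\|_\infty=N_1\le N_p\le N_2=\|\cdot\|_2$, so the metric of $N_p$ also satisfies \eqref{eq:metric}.
  By the two lemmas, the image of the construction under $\Phi$ is a correct instance for $d_p$ with any deadline in $[2^{1/p}L,\,2^{1/p}(L+1))$.
  This interval has length at least $\sqrt2>7/5$.
  It therefore contains the integer $\lceil\lambda+1/5\rceil$ whenever $|\lambda-2^{1/p}L|\le1/5$.
  For rational $p$, such a $\lambda$ can be computed in time polynomial in $\log L$ and the encoding length of $p$.
  We obtain a single polynomial-time reduction that takes $p$ as part of its input and produces coordinates and a deadline of magnitude $O(m^2q^2)$, independently of $p$.
\end{remark}

\section{Conclusion}

Strong NP-hardness of planar FTP under every $L_p$ distance follows from covering blocks of collinear points by intervals of prescribed sizes.
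One line of robots sets the sizes, a second line holds the blocks, and the metric enters only through \eqref{eq:metric}.

Two lines cannot be replaced by one unless $\mathrm{P}=\mathrm{NP}$.
On a single line, once the first robot has been woken, it is optimal by \eqref{eq:descendant} to send the two active robots in opposite directions.
Trying each choice of first robot therefore solves the problem in polynomial time.

\end{document}
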